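# Sharp sparsity thresholds in the functional CLT for the principal eigenvalue of dynamic Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazra, Kriukov and Mandjes proved a functional central limit theorem for the largest adjacency eigenvalue of a dense Erdős–Rényi graph with Markovian on/off edges. We prove it without the Markov assumption and down to the optimal sparsity. Write the smallest mean degree as $\sqrt{\gamma\log N/\log\log N}$. The theorem holds with a suitable centring if $\gamma>2$, and with centring at the mean if $\gamma>3$. The variance converges if $\gamma>4$. All three constants are sharp. We also identify the second-order fluctuations as an independent Gaussian process.

## 1. Introduction

### Previous results

Let $\mu$ be the largest adjacency eigenvalue of $G(N,p)$, let $d=Np$, and let $\Delta$ be the maximum degree.

For *dynamic* graphs, Hazra, Kriukov and Mandjes [1, Theorem 3.1] proved a functional CLT for $\mu(t)-\mathbb E\mu(t)$. They assume exponential on- and off-times and parameters independent of $N$, so that $d\asymp N$. They leave open the sparse case, where they expect to need $d\gg(\log N)^\xi$ for some $\xi\ge1$ [1, Remark 3.5]. They also ask about general on- and off-times [1, Section 7].

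For *static* graphs, the best results I know of are the following.

- Füredi and Komlós [2] proved the CLT for fixed $p$. Erdős, Knowles, Yau and Yin [3, Theorem 6.2] extended it to $d$ above a large power of $\log N$, and Diaconu [4] to $d\ge C(\log N)^4$.
- Lugosi, Mendelson and Zhivotovskiy [5] proved $\operatorname{Var}\mu=O(p)$ for $d\ge C(\log N)^3/(\log\log N)^2$, and asked what happens for smaller $d$.
- Krivelevich and Sudakov [6] proved that $\mu=(1+o(1))\max(d,\sqrt\Delta)$ with high probability, whenever this maximum diverges.
- Alt, Ducatez and Knowles [7] obtained Poisson statistics for the edge eigenvalues created by large degrees. Their limit theorem excludes the eigenvalue near $d$.

### The model

We rescale time to $[0,1]$. Let $A(t)=(a_{ij}(t))$ be a symmetric $N\times N$ matrix. The entries $a_{ij}(\cdot)$, $i\le j$, are independent copies of a càdlàg $\{0,1\}$-valued process $a(\cdot)$, whose law may depend on $N$. We also allow the variant with zero diagonal. Put $\iota=1$ for that variant and $\iota=0$ otherwise. Degrees are row sums, and $\mu(t)$ is the largest eigenvalue of $A(t)$. Set
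$$p(t)=\mathbb Ea(t),\quad \rho=\inf_t p(t),\quad d(t)=Np(t),\quad d=N\rho,\quad \gamma_N=\frac{d^2\log\log N}{\log N}.$$
Our only assumption on the dynamics is that, for constants $K\ge1$ and $\alpha\in(0,1]$ and all $s\le t$,
$$p(t)\le K\rho,\qquad \mathbb P(a\text{ is not constant on }[s,t])\le K\rho\,(t-s)^\alpha. \tag{H}$$

Write $\mathring\xi=\xi-\mathbb E\xi$, and let $\|\xi\|_q$ be the $L^q$ norm. Let $H_t=A(t)-\mathbb EA(t)$, and let $u(t)=H_t\mathbf 1$ be the vector of centred degrees. Define
$$h_1=\frac1N\sum_iu_i,\qquad h_2=\frac1N\sum_iu_i^2,\qquad X_N(t)=\frac{h_1(t)}{\sqrt\rho},\qquad Y_N(t)=\frac{\sqrt N\,\mathring h_2(t)}{d(t)}.$$

### New results

**Theorem 1 (uniform expansion).** Assume (H), fix $\gamma\ge2$, and suppose $\liminf\gamma_N>\gamma$. There are events $\Omega_N$, with $\mathbb P(\Omega_N^c)=O(d^{-D}N^{1-\gamma/2})$ for every $D$, such that the following holds. The function $m_N(t)=\mathbb E[\mu(t)\mid\Omega_N]$ is continuous and equals $d(t)+O(1)$. For all $q\ge1$ and $\delta>0$,
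$$\Big\|1_{\Omega_N}\sup_t\big|\mu(t)-m_N(t)-\sqrt\rho\,X_N(t)-N^{-1/2}Y_N(t)\big|\Big\|_q=O\Big(\frac{d^\delta}{\sqrt{Nd}}\Big). \tag{1}$$
If $\gamma\ge3$, then $m_N(t)$ may be replaced by $\mathbb E\mu(t)$. If $q\le\gamma-2$, the indicator may be dropped.

**Theorem 2 (functional CLT).** Assume (H) and $\liminf\gamma_N>2$. Suppose that, pointwise, $p(t)/\rho\to\pi(t)$ and $\operatorname{Cov}(a(s),a(t))/\rho\to c(s,t)$. Then
$$\Big(\frac{\mu-m_N}{\sqrt\rho},\ \sqrt N\,(\mu-m_N-h_1)\Big)\Longrightarrow(X,Y)\quad\text{in }\mathbb D([0,1],\mathbb R^2).$$
Here $X$ and $Y$ are independent, continuous, centred Gaussian processes with
$$\mathbb EX(s)X(t)=2c(s,t),\qquad \mathbb EY(s)Y(t)=\frac{2c(s,t)^2}{\pi(s)\pi(t)}.$$
If $\liminf\gamma_N>3$, then $m_N$ may be replaced by $\mathbb E\mu$. If $\liminf\gamma_N>4$, then $\operatorname{Var}\mu(t)=2p(t)(1-p(t))+O(\rho/\sqrt d)$ uniformly in $t$.

**Theorem 3 (sharpness).** Consider the static graph $G(N,p)$ with $d=Np\ge1$.

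- (a) If $\limsup\gamma_N<2$ and $d\ge\log\log N$, then for every $\delta>0$,
$$\limsup_N\ \sup_m\ \mathbb P(|\mu-m|\le N^{-\delta})<1.$$
In particular, no centring $m$ makes $(\mu-m)/\sqrt p$ tight.
- (b) If $2<\liminf\gamma_N\le\limsup\gamma_N<3$, then $(\mu-\mathbb E\mu)/\sqrt p\to-\infty$ in probability.
- (c) If $\limsup\gamma_N<4$, then $\operatorname{Var}(\mu)/p\to\infty$.

Applying Theorem 3 at a time where $p(t)=\rho$ shows that none of the constants $2,3,4$ can be lowered, whatever the dynamics. Part (a) is in line with [7]; we give a direct proof. We do not treat the boundary cases at the three thresholds.

**Examples.**

1. Markov edges satisfy (H) if the on-to-off rate is $O(1)$ and the off-to-on rate is $O(p(0))$. For fixed parameters, the first coordinate of Theorem 2 is [1, Theorem 3.1]. The second coordinate shows that the error $O((\log N)^4/\sqrt N)$ in [1, Theorem 3.2] has exact order $N^{-1/2}$, and gives its limit.
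2. Take stationary alternating renewal edges, with arbitrary on- and off-time laws of finite mean and with the on-time law fixed. If $m_{\rm on}$ is the mean on-time, the expected number of jumps in $(s,t]$ is $2p(t-s)/m_{\rm on}$. So (H) holds, and the eigenvalue inherits the covariance of a single edge, as asked in [1].
3. Constant edge processes satisfy (H). This gives the static CLT and the variance asymptotics far below the connectivity threshold. It also locates the threshold, among $d\ge1$, for the variance bound of [5].

**Method.** As in [1, 3], we start from the rank-one eigenvalue equation. Its resolvent is hard to use at real arguments, because the spectral gap closes with a probability that may far exceed the fluctuation scale. We therefore estimate it at distance $d/(\log d)^2$ from the real axis, where no truncation is needed. We then return to the real axis by the maximum principle, as in the classical two-constants theorem.

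## 2. Tools

Throughout, $N$ is large, $d\ge1$, $\ell=\log N$ and $\mathbf e=\mathbf 1/\sqrt N$. Thus $\mathbb EA(t)=d(t)\mathbf e\mathbf e^T-\iota p(t)I$. We write $\|\cdot\|$ for Euclidean and operator norms, and $|y|_r=(N^{-1}\sum_k|y_k|^r)^{1/r}$. Products of vectors inside $|\cdot|_r$ are entrywise.

For deterministic $b$, write $\xi\lesssim b$ if $\|\xi\|_q\le C_qb$ for every $q$. Write $\xi\prec b$, or $\xi=O_\prec(b)$, if $\xi\lesssim d^\delta b$ for every $\delta>0$. These bounds are uniform in all indices, times and spectral parameters. We use three elementary rules.

- Bounds can be multiplied, by Hölder's inequality.
- A bound on every $y_k$ gives the same bound on $|y|_r$, by Jensen's inequality.
- A maximum of $n$ variables costs a factor $n^\delta$, for any $\delta>0$.

**Rosenthal's inequality** (see [12]). For independent centred $\xi_k$ in a Hilbert space and $q\ge2$,
$$\mathbb E\Big\|\sum\xi_k\Big\|^q\le C_q\Big[\Big(\sum\mathbb E\|\xi_k\|^2\Big)^{q/2}+\sum\mathbb E\|\xi_k\|^q\Big]. \tag{R}$$
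In particular, let $v\ge1/2$. A sum of bounded independent centred terms with total variance $O(v)$ is $\lesssim\sqrt v$. A sum of bounded independent nonnegative terms with mean $O(v)$ is $\lesssim v$.

**Square function inequality.** Let $Z$ be a function of independent variables $\omega_1,\dots,\omega_n$. Let $Z^{(k)}$ be any function of these variables other than $\omega_k$. For $q\ge2$,
$$\|\mathring Z\|_q\le C_q\Big\|\Big(\sum_k|Z-Z^{(k)}|^2\Big)^{1/2}\Big\|_q. \tag{S}$$
Indeed, with $\mathbb E_k=\mathbb E[\,\cdot\mid\omega_1,\dots,\omega_k]$, the martingale differences of $Z$ are $(\mathbb E_k-\mathbb E_{k-1})(Z-Z^{(k)})$. Apply Burkholder's inequality [10], and then Stein's inequality $\|(\sum|\mathbb E_k\xi_k|^2)^{1/2}\|_q\le C_q\|(\sum|\xi_k|^2)^{1/2}\|_q$ from [11].

**Chernoff's bound.** A binomial variable of mean at most $v$ is at least $x\ge v$ with probability at most $(ev/x)^x$. This is at most $e^{-x}$ when $x\ge10v$.

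**The time grid.** Let $J$ be minimal with $2^{-J\alpha}\le N^{-3}$, and let $\Gamma=2^{-J}\mathbb Z\cap[0,1]$. Let $\underline t$ be the largest grid point not exceeding $t$. Let $\kappa-1$ be the largest number of edge processes that are nonconstant on a single closed grid cell.

By (H), $\mathbb P(\kappa>k)\le2N^{3/\alpha}(K/N)^k$ for integers $k$. Hence $\kappa\lesssim1$, and for every $D$ we have $\kappa\le C_D$ with probability $1-O(N^{-D})$. Moreover,
$$\sum_{i,j}|(H_t-H_{\underline t})_{ij}|\le2\kappa\quad\text{for all }t. \tag{2}$$

For distinct $s,t\in\Gamma$ put $\sigma=|t-s|^{\alpha/3}$. Then $\sigma\ge|t-s|^\alpha$ and $\sigma\ge1/(2N)$. If $Z(t)-Z(s)\lesssim b\sigma^\chi$ on $\Gamma$ for a constant $\chi>0$, then for all $j\ge0$,
$$\max\{|Z(t)-Z(s)|:s,t\in\Gamma,\ |t-s|\le2^{-j}\}\lesssim b\,2^{-j\alpha\chi/6}. \tag{3}$$
This is dyadic chaining. The largest increment at level $l$ has $L^q$ norm at most $C_q2^{l/q}b2^{-l\alpha\chi/3}$. Take $q\ge6/(\alpha\chi)$ and sum over $l\ge j$.

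## 3. A norm bound

We use the following result of Le, Levina and Vershynin [9, Theorem 2.1]. For $r\ge1$, with probability at least $1-N^{-r}$, the graph $G(N,d/N)$ has this property. Reduce in any way the weights of the edges meeting any set of at most $10N/d$ vertices. If the resulting matrix $A'$ has maximum degree $d'$, then $\|A'-\mathbb EA\|\le Cr^{3/2}(\sqrt d+\sqrt{d'})$. Loops change this norm by at most $1$.

Let $A^{\le\tau}$ be $A$ with the rows and columns of all vertices of degree $>\tau$ set to zero. For a vertex set $S$, let $H_S$ be the corresponding principal submatrix, and let $\Delta(S)$ be the maximum degree of the induced subgraph. The next proof separates the large degrees, in the spirit of [6, 8].

**Lemma 4.** Consider a static graph with $d\ge1$. For every $D$, with probability $1-O(N^{-D})$,
$$\|A^{\le\tau}-\mathbb EA\|\le C_D\sqrt\tau\quad\text{for all }\tau\ge20d, \tag{4}$$
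$$\|H_S\|\le\sqrt{\Delta(S)}+C_D(\sqrt d+\ell^{3/8})\quad\text{for all }S. \tag{5}$$

*Proof.* Let $n=\lceil N/d\rceil$. If $n$ vertices have degree $>20d$, then at least $10nd$ edges meet them. This has probability at most $\binom Nne^{-10nd}\le e^{-9N}$. So (4) follows from [9].

Now take $\tau=20d+\ell^{3/4}$ and $k=\lceil\ell^{1/3}\rceil$. Call a vertex of degree $>\tau$ a *hub*. If $d\ge\ell^2$, hubs exist with probability at most $Ne^{-\tau}$, and (5) follows from (4). So assume $d\le\ell^2$.

Suppose a ball of radius $2$ contains $k$ hubs. Then these hubs lie in a tree on $n\le2k+1$ vertices, and each has at least $\tau/2$ neighbours outside the tree. These requirements involve disjoint sets of edges. Their probability is therefore at most
$$\sum_{n\le2k+1}\binom Nn n^{n-2}p^{n-1}2^ne^{-k\tau/2}\le(2k+1)N(2ed)^{2k+1}e^{-k\tau/2}=O(N^{-D}).$$
The probability that some two vertices have $k$ other vertices as common neighbours is at most $N^2(d^2/N)^k=O(N^{-D})$.

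Exclude both events. The matrix $(A-A^{\le\tau})_S$ consists of a hub–hub block, a hub–nonhub block $B$, and $B^T$. The hub–hub block has row sums at most $k$. The matrix $BB^T$ has diagonal entries at most $\Delta(S)$ and off-diagonal row sums at most $k^2$. Hence $\|(A-A^{\le\tau})_S\|\le\sqrt{\Delta(S)}+2k$. Together with (4), this gives (5). ∎

## 4. The degree statistics

**Lemma 5.** Assume (H) and $d\ge1$. For distinct $s,t\in\Gamma$ and every $\delta>0$,
$$h_1(t)-h_1(s)\lesssim\sqrt{\rho\sigma},\qquad \mathring h_2(t)-\mathring h_2(s)\lesssim dN^{-1/2}\sigma^{1/4}, \tag{6}$$
$$\sup_t|h_1(t)-h_1(\underline t)|\lesssim N^{-1},\qquad \sup_t|h_2(t)-h_2(\underline t)|\lesssim N^{\delta-1}\sqrt d. \tag{7}$$
Moreover, $\sup_t|X_N(t)|+\sup_t|Y_N(t)|\lesssim1$.

*Proof.* Put $H^\pm=H_t\pm H_s$, $U=H^-\mathbf 1$, $V=H^+\mathbf 1$ and $w_i^\pm=\sum_j(H^\pm_{ij})^2$. The entries of $H^\pm$ are bounded by $2$. Their variances are $O(\rho\sigma)$ for $H^-$ and $O(\rho)$ for $H^+$. Since $N^2\rho\sigma\ge1/2$, (R) gives the first bound in (6). It also gives
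$$w_i^\pm\lesssim d,\qquad U_i,V_i\lesssim\sqrt d,\qquad |w^-|_1\lesssim d\sigma,\qquad |U|_2\lesssim\sqrt{d\sigma}. \tag{8}$$
For the last bound, view $U$ as a sum of independent vectors indexed by the edges.

Let $Z=\langle U,V\rangle=N(h_2(t)-h_2(s))$. Setting the $(i,j)$ and $(j,i)$ entries of $H^\pm$ to zero changes $Z$ by at most
$$|H^-_{ij}|(|V_i|+|V_j|+4)+|H^+_{ij}|(|U_i|+|U_j|).$$
By Cauchy–Schwarz and (8), the sum of the squares of these changes is at most
$$CN\Big(|w^-|_1^{1/2}\,|w^-(V^2+1)^2|_1^{1/2}+|U|_2\,|w^+U|_2\Big)\lesssim Nd^2\sigma^{1/2}.$$
So (S) gives the second bound in (6). The same argument with $H^\pm=H_0$ and $\sigma=1$ gives $X_N(0),Y_N(0)\lesssim1$.

By (2), the two differences in (7) are at most $2\kappa/N$ and $(4\kappa/N)(\kappa+\max_{i,\,s\in\Gamma}|u_i(s)|)$ respectively. This proves (7). The last assertion follows from (3), (6) and (7). ∎

**Lemma 6.** Under the assumptions of Theorem 2, $(X_N,Y_N)\Rightarrow(X,Y)$.

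*Proof.* By (H), the functions $p/\rho$ are equicontinuous, so $p/\rho\to\pi$ uniformly. It therefore suffices to treat $(X_N,\sqrt N\mathring h_2/d)$. By (3), (6) and (7), this pair is tight and its limit points are continuous.

Fix times $t_1,\dots,t_n$ and a linear combination of the values of the pair at these times. Write
$$Nh_2=\sum_{i,j}H_{ij}^2+\sum_i\sum_{j\ne k}H_{ij}H_{ik}.$$
The first sum has variance $O(Nd)=o(Nd^2)$, so its centred version may be discarded. What remains of the linear combination is affine in each of the independent vectors $\xi_{ij}=(H_{ij}(t_l))_{l\le n}$.

Replace these vectors one at a time by Gaussian vectors with the same mean and covariance (Lindeberg's method). Both kinds of vector have third absolute moment $O(\rho)$. By (R), the coefficient of $\xi_{ij}$ has $L^3$ norm $O((Nd)^{-1/2})$ at every stage. Taylor's formula shows that the characteristic function changes in total by $O(N^2\rho(Nd)^{-3/2})=o(1)$. The discarded sum is also negligible for Gaussian entries, so we may assume that $H$ is Gaussian.

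Let $c_N(s,t)=\operatorname{Cov}(a(s),a(t))/\rho$. Then
$$\mathbb Eu_i(s)u_j(t)=\rho\,c_N(s,t)\big((N-1-\iota)\delta_{ij}+1\big).$$
In an orthonormal basis starting with $\mathbf e$, the coordinates of $u$ are therefore $\sqrt{\rho(2N-1-\iota)}\,\zeta_1$ and $\sqrt{\rho(N-1-\iota)}\,\zeta_k$ for $k\ge2$. Here the $\zeta_k$ are independent centred Gaussian vectors with covariance $c_N$. Hence, up to terms that vanish in probability,
$$X_N=\sqrt2\,\zeta_1,\qquad \sqrt N\mathring h_2/d=N^{-1/2}\sum_{k\ge2}(\zeta_k^2-\mathbb E\zeta_k^2).$$
These two expressions are independent, and $\operatorname{Cov}(\zeta_k(s)^2,\zeta_k(t)^2)=2c_N(s,t)^2$. Lyapunov's CLT completes the proof. ∎

## 5. The resolvent off the real axis

In this section we assume (H) and $d\to\infty$. Put
$$\eta=d/(\log d)^2,\qquad \mathcal D=\{z:\ d/4\le\operatorname{Re}z\le3Kd,\ \eta\le|\operatorname{Im}z|\le3\eta\}.$$
Let $G_t=(z-H_t)^{-1}$ and
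$$\Phi_t(z)=z\,\mathbf e^TG_t\mathbf e,\qquad r_t(z)=\Phi_t(z)-1-\frac{h_1(t)}z-\frac{h_2(t)}{z^2}.$$
For $z\in\mathcal D$ we have $|z|\asymp d$. The resolvent at $z$ of any real symmetric matrix has norm at most $1/\eta\prec1/d$.

**Proposition 7.** We have
$$\Theta:=\sup\{|\mathring r_t(z)|:\ t\in[0,1],\ d/2\le\operatorname{Re}z\le2Kd,\ |\operatorname{Im}z|=2\eta\}\prec N^{-1/2}d^{-3/2}.$$

*Proof.* Fix $z\in\mathcal D$.

**Step 1: entrywise bounds.** Let $H$ be an $n\times n$ principal submatrix of $H_t$, with $n\le N$. Write
$$H=\begin{pmatrix}h&b^T\\ b&H'\end{pmatrix},\qquad G=(z-H)^{-1},\qquad x=zG\mathbf 1,\qquad g_k=zG_{kk}.$$
Primes denote the same objects for $H'$. Put $\theta=(h+b^TG'b)/z$ and $\beta=b^Tx'/z$. The Schur complement formula gives
$$g_1=\frac1{1-\theta},\qquad x_1=g_1(1+\beta),\qquad \mathbf 1^Tx-\mathbf 1^Tx'=g_1(1+\beta)^2=\frac{x_1^2}{g_1}. \tag{9}$$
If a random vector $y$ is independent of $b$, then (R), applied conditionally on $y$, gives for $q\ge2$
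$$\|b^Ty\|_q\le C_q\sqrt d\,\max_j\|y_j\|_q. \tag{10}$$

Let $M_n=\|x_1\|_q$ in dimension $n$, with $M_0=0$. By symmetry all coordinates of $x$ have this norm. Since $|g_1|\le|z|/\eta$, (9) and (10) give
$$M_n\le|z|/\eta+(C_q\sqrt d/\eta)M_{n-1}.$$
As $\sqrt d/\eta\to0$, induction yields $M_n\le2|z|/\eta$. Also $\|b\|\lesssim\sqrt d$. Thus, uniformly in $n$,
$$x_1,\ g_1,\ 1/g_1\prec1,\qquad \beta\prec d^{-1/2},\qquad \theta\prec d^{-1},\qquad g_1=1+\theta+g_1\theta^2. \tag{11}$$

**Step 2: a fixed time.** Put $s_0=b^T\mathbf 1\lesssim\sqrt d$ and $s_1=b^TH'\mathbf 1$. By (9) and (11), $x_1-1\prec d^{-1/2}$. This holds in every dimension, so we may apply (10) with $y=x'-\mathbf 1$. We get $\beta=s_0/z+O_\prec(d^{-1})$, and hence
$$x_1=1+(H\mathbf 1)_1/z+O_\prec(d^{-1}).$$
Applying (10) again, now with $y=x'-\mathbf 1-H'\mathbf 1/z$, gives
$$\beta=s_0/z+s_1/z^2+O_\prec(d^{-3/2}).$$

Given $b$, the vector $H'b$ is a sum of bounded independent centred vectors with total variance $O(d\|b\|^2)$. So $\|H'b\|\lesssim d$ by (R). Since $G'=(I+G'H')/z$, it follows that
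$$\theta=h/z+\|b\|^2/z^2+O_\prec(d^{-3/2}).$$
Combining these expansions and using $|h|\le1$, we obtain
$$g_1(1+\beta)^2=1+\frac{h+2s_0}z+\frac{(h+s_0)^2+\|b\|^2+2s_1}{z^2}+O_\prec(d^{-3/2}).$$
The two numerators equal $\mathbf 1^TH\mathbf 1-\mathbf 1^TH'\mathbf 1$ and $\|H\mathbf 1\|^2-\|H'\mathbf 1\|^2$. Therefore
$$W(H):=\mathbf 1^Tx-n-\mathbf 1^TH\mathbf 1/z-\|H\mathbf 1\|^2/z^2$$
satisfies $W(H)-W(H')\prec d^{-3/2}$.

We have $r_t=W(H_t)/N$. Apply (S) with $\omega_k=(a_{jk})_{j\le k}$, and with $Z^{(k)}$ obtained by deleting row and column $k$. This gives
$$\mathring r_t(z)\prec N^{-1/2}d^{-3/2}. \tag{12}$$

**Step 3: increments.** Take $n=N$ and distinct $s,t\in\Gamma$. Apply the resolvent identity in the Hilbert–Schmidt norm. By (8),
$$|g(t)-g(s)|_2\le|z|\eta^{-2}|w^-|_1^{1/2}\prec\sigma^{1/2}.$$

Let $\nu_i=\sum_j|a_{ij}(t)-a_{ij}(s)|$. By (R), $\nu_i\lesssim d$ and $|\nu|_1\lesssim d\sigma$. Write $x=x(s)$. Using Cauchy–Schwarz in each row and $\nu_i|x_j|^2\le\nu_i^2+|x_j|^4$, we get
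$$|(A(t)-A(s))x|_2^2\le\big|\nu(\nu^2+|x|^4)\big|_1\le|\nu|_1^{1/2}\,\big|\nu(\nu^2+|x|^4)^2\big|_1^{1/2}\prec d^3\sigma^{1/2}.$$
Also $\|\mathbb EA(t)-\mathbb EA(s)\|\le Kd\sigma$. Since $x(t)-x(s)=G_t(H_t-H_s)x(s)$, we conclude that
$$|x(t)-x(s)|_2\prec d^{1/2}\sigma^{1/4}.$$

Put $y_k=x_k(t)^2/g_k(t)-x_k(s)^2/g_k(s)$. By (11), $y_k\prec1$ and
$$y_k=(x_k(t)-x_k(s))\,O_\prec(1)+(g_k(t)-g_k(s))\,O_\prec(1).$$
Cauchy–Schwarz gives $|y|_1\prec d^{1/2}\sigma^{1/4}$. Hence $|y|_2\le|y|_1^{1/3}|y|_4^{2/3}\prec d^{1/6}\sigma^{1/12}$.

By (9), deleting vertex $k$ changes $\mathbf 1^Tx(t)-\mathbf 1^Tx(s)=N(\Phi_t-\Phi_s)$ by $y_k$. So (S), together with (6) for the terms $h_1$ and $h_2$, gives
$$\mathring r_t(z)-\mathring r_s(z)\prec N^{-1/2}d^{1/6}\sigma^{1/12}. \tag{13}$$

**Step 4: suprema.** Choose $j$ minimal with $2^j\ge d^{144/\alpha}$. The set $\Gamma\cap2^{-j}\mathbb Z$ has $O(d^{144/\alpha})$ points, so the maximum over it still obeys (12). By (3) and (13), passing to all of $\Gamma$ adds $O_\prec(N^{-1/2}d^{1/6-2})$.

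For times off the grid, use
$$\Phi_t-\Phi_{\underline t}=(Nz)^{-1}x(t)^T(H_t-H_{\underline t})x(\underline t).$$
Let $x_*=\max_{k,\,s\in\Gamma}|x_k(s)|$, so that $x_*\lesssim N^\delta$ for every $\delta>0$. By (2) and the resolvent identity, $\max_k|x_k(t)|\le(1+2\kappa/\eta)x_*$. Together with (2) and (7), this gives, for every $\delta\in(0,1/2)$,
$$\sup_t|r_t-r_{\underline t}|\lesssim N^{\delta-1}d^{-1}\le d^\delta N^{-1/2}d^{-3/2}.$$
The same bound follows for the expectations. Thus $\sup_t|\mathring r_t(z)|\prec N^{-1/2}d^{-3/2}$, uniformly for $z\in\mathcal D$.

Finally, $\mathring r_t$ is holomorphic off the real axis. The mean value property on discs of radius $\eta$ bounds $\Theta$ by $\eta^{-2}$ times the area integral of $\sup_t|\mathring r_t|$ over $\mathcal D$. Since $\mathcal D$ has area $O(d\eta)$ and $d/\eta\prec1$, Minkowski's inequality completes the proof. ∎

## 6. Proof of Theorems 1 and 2

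### The good event

Choose $\varepsilon\in(0,1/4)$ with $(1-3\varepsilon)^2\liminf\gamma_N>\gamma$. Let $\Delta^*$ be the maximum degree of the union of the graphs over all times. By (H), this union is an Erdős–Rényi graph with edge probability at most $2K\rho$. Define
$$\Omega_N=\Big\{\sup_t\|H_t\|\le(1-2\varepsilon)d,\ \sup_th_2(t)\le2Kd\Big\},\qquad \mathcal B=\{\Delta^*>(1-3\varepsilon)^2d^2\}.$$

We have $d\ge\ell^{1/2-o(1)}$. Apply (5) at every grid time and then use (2). This gives $\sup_t\|H_t\|\le\sqrt{\Delta^*}+o(d)$ with probability $1-O(N^{-D})$. Also $\mathbb Eh_2\le Kd$, and Lemma 5 gives $\sup_t|\mathring h_2|\lesssim d/\sqrt N$. Therefore
$$\mathbb P(\Omega_N^c\setminus\mathcal B)=O(N^{-D})\quad\text{for every }D. \tag{14}$$
Chernoff's bound gives
$$\mathbb P(\mathcal B)\le N\exp\big(-(1-o(1))(1-3\varepsilon)^2d^2\log d\big),$$
and $d^2\log d\ge(\frac12-o(1))\gamma_N\ell$. Any fixed power of $d$ is absorbed by the $o(1)$ in the exponent. So $\mathbb P(\Omega_N^c)=O(d^{-D}N^{1-\gamma/2})$ for every $D$.

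### Return to the real axis

We have the identity
$$r_t(z)+h_2(t)/z^2=z^{-1}(H_t\mathbf e)^TG_t(H_t\mathbf e).$$
Hence, on $\Omega_N$, the function $r_t$ is holomorphic near the half-plane $\operatorname{Re}z\ge(1-\varepsilon)d$, and there
$$r_t(z)=O(d^{-1}),\qquad \partial_zr_t(z)=O(d^{-2}). \tag{15}$$

Fix one outcome in $\Omega_N$ at which $\Theta\le\mathbb E[\Theta\mid\Omega_N]$. Let $r_t^0$ and $\Theta^0$ be the values of $r_t$ and $\Theta$ at this outcome. They are deterministic. By Proposition 7,
$$\Theta_1:=\Theta+\Theta^0+N^{-2}\prec N^{-1/2}d^{-3/2}.$$

Let $x_-=(1-\varepsilon)d$ and $x_+=2Kd$. On $\Omega_N$, consider $f=r_t-r_t^0$ on the rectangle $[x_-,x_+]\times[-2\eta,2\eta]$. On the horizontal sides $|f|\le\Theta_1$, because the two copies of $\mathbb Er_t$ cancel. On the vertical sides $|f|\le1$, by (15). The function
$$\varphi(x+iy)=2\cos\Big(\frac y{2\eta}\Big)\Big(e^{-(x-x_-)/(2\eta)}+e^{-(x_+-x)/(2\eta)}\Big)$$
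is harmonic, positive on the rectangle, and at least $1$ on the vertical sides. The maximum principle for subharmonic functions gives $\log(|f|/\Theta_1)\le2\ell\varphi$ on the whole rectangle.

On the real interval $\mathcal I=[(1-\varepsilon/2)d,\,3Kd/2]$ we have $\varphi\le4e^{-\varepsilon(\log d)^2/4}$. Since $\ell\le d^3$, it follows that $\ell\varphi\to0$ there. Thus, on $\Omega_N$,
$$\sup_t\ \sup_{x\in\mathcal I}|r_t(x)-r_t^0(x)|\le2\Theta_1. \tag{16}$$

### The eigenvalue equation

Work on $\Omega_N$. Let $\lambda=\mu(t)+\iota p(t)$, the top eigenvalue of $H_t+d(t)\mathbf e\mathbf e^T$. Since $|h_1|\le\sqrt{h_2}=O(\sqrt d)$, we have
$$\lambda\ge d(t)+h_1\ge(1-\varepsilon)d>\|H_t\|.$$
So $1=d(t)\,\mathbf e^T(\lambda-H_t)^{-1}\mathbf e$, that is,
$$\lambda=d(t)\big(1+h_1/\lambda+h_2/\lambda^2+r_t(\lambda)\big).$$
By (15), $\lambda=d(t)+O(1+|h_1|)$. In particular $\lambda\in\mathcal I$.

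Consider the deterministic function $\Psi_t(x)=d(t)(1+\mathbb Eh_2/x^2+r_t^0(x))$. On $\mathcal I$ it satisfies $\Psi_t=d(t)+O(1)$ and $\Psi_t'=O(1/d)$. So it has a fixed point $\lambda_0(t)=d(t)+O(1)$, and
$$(\lambda-\lambda_0)(1+O(1/d))=\lambda-\Psi_t(\lambda)=d(t)\Big(\frac{h_1}\lambda+\frac{\mathring h_2}{\lambda^2}+r_t(\lambda)-r_t^0(\lambda)\Big).$$
By (16), it follows that
$$\Big|\lambda-\lambda_0-h_1-\frac{\mathring h_2}{d(t)}\Big|\le C\,\frac{1+|h_1|}d\Big(|h_1|+\frac{|\mathring h_2|}d\Big)+Cd\,\Theta_1. \tag{17}$$
Lemma 5 gives $\sup_t(|h_1|+|\mathring h_2|/d)\lesssim\sqrt\rho\le1$. So the supremum over $t$ of the right side of (17) is $\prec(Nd)^{-1/2}$.

The variable $h_1+\mathring h_2/d(t)$ is centred. Its conditional mean given $\Omega_N$ is therefore $O(\sqrt{\rho\,\mathbb P(\Omega_N^c)})=O((Nd)^{-1/2})$. Taking conditional means in (17) gives
$$\sup_t|m_N(t)+\iota p(t)-\lambda_0(t)|\prec(Nd)^{-1/2}.$$
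This proves (1) and $m_N=d(t)+O(1)$. By (H) there are no fixed discontinuities, so $m_N$ is continuous by bounded convergence.

### The bad event

We have $\sup_t\mu(t)\le\Delta^*\le N$ and $\mathbb P(\Delta^*>d^3)\le Ne^{-d^3}=O(N^{-D})$. Hence, for all $q$ and $D$,
$$\mathbb E\Big[1_{\Omega_N^c}\sup_t|\mu-m_N|^q\Big]=O(d^{-D}N^{1-\gamma/2}).$$
For $q=1$ and $\gamma\ge3$, this gives $\sup_t|\mathbb E\mu-m_N|=O((Nd)^{-1/2})$. For $q\le\gamma-2$, it bounds the $L^q$ norm of $1_{\Omega_N^c}\sup_t|\mu-m_N|$ by $O((Nd)^{-1/2})$. The terms involving $X_N$ and $Y_N$ contribute $O(\sqrt\rho\,\mathbb P(\Omega_N^c)^{1/(2q)})$ on $\Omega_N^c$, which obeys the same bound. This proves Theorem 1.

The error in (1) is $o(N^{-1/2})$, and $N^{-1/2}=o(\sqrt\rho)$. So the convergence statements of Theorem 2 follow from Lemma 6.

If $\liminf\gamma_N>4$, then Theorem 1 with $q=2$ gives $\|\mu-\mathbb E\mu-h_1\|_2=O(N^{-1/2})$. Since $\operatorname{Var}h_1=(2+O(1/N))\,p(t)(1-p(t))$, the variance formula follows. ∎

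## 7. Proof of Theorem 3

In all three cases $1\le d\le\sqrt\ell$ for large $N$, so $p=N^{-1+o(1)}$. Define $\Lambda>0$ by $\Lambda^2=\ell/\log(\ell/d)$. The ratio $d^2/\Lambda^2$ is increasing in $d$, and it tends to $\gamma/2$ when $d^2=\gamma\ell/\log\ell$. Hence
$$\limsup d^2/\Lambda^2\le\tfrac12\limsup\gamma_N.$$

Fix $\vartheta>0$ and let $k=\lceil\vartheta\Lambda^2\rceil$. A given degree is at least $k$ with probability at most $(ed/k)^k=N^{-\vartheta+o(1)}$.

For a lower bound, count the neighbours that each of the first $\lfloor N/2\rfloor$ vertices has among the remaining vertices. These counts are independent. Each equals $k$ with probability at least $(d/2k)^ke^{-d}=N^{-\vartheta+o(1)}$. Therefore
$$\Delta/\Lambda^2\to1\text{ in probability},\qquad \mathbb P(\Delta\ge\vartheta\Lambda^2)=N^{1-\vartheta+o(1)}\quad(\vartheta>1). \tag{18}$$
We also use the deterministic bound $\mu\ge\sqrt\Delta$.

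### Part (c)

Choose $\max(1,\limsup d^2/\Lambda^2)<\vartheta'<\vartheta<2$. By [6] and (18), $\mu\le\sqrt{\vartheta'}\Lambda$ with probability tending to $1$. (Loops change $\mu$ by at most $1$.) By (18), $\mu\ge\sqrt\vartheta\Lambda$ with probability at least $N^{1-\vartheta-o(1)}$. So $\operatorname{Var}\mu\ge N^{1-\vartheta-o(1)}\gg p$.

### Part (b)

Apply Theorem 1 with $\gamma=2$ to constant edge processes. Then $(\mu-m_N)/\sqrt p$ is tight, and $m_N=d+O(1)$. Choose $\max(1,\limsup d^2/\Lambda^2)<\vartheta<3/2$. By (18),
$$\mathbb E(\mu-m_N)_+\ge N^{1-\vartheta-o(1)}\gg\sqrt p.$$
Both $(\mu-m_N)_-$ and $1_{\mathcal B^c}$ are decreasing functions of the edges. Harris's inequality, (1) and (14) give
$$\mathbb E(\mu-m_N)_-\le\mathbb E[(\mu-m_N)_-1_{\mathcal B^c}]/\mathbb P(\mathcal B^c)=O(\sqrt p).$$
Thus $(\mathbb E\mu-m_N)/\sqrt p\to\infty$, which proves (b).

### Part (a)

We show that adding one edge moves a fixed proportion of the probability out of any short interval. Fix $\varepsilon\in(0,\min(\delta,1)/4)$ such that $d\le(1-2\varepsilon)\Lambda$ for large $N$. For a graph $\mathsf G$, let $v\ge0$ be a unit eigenvector for $\mu(\mathsf G)$.

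Let $\mathcal T_0$ be the set of graphs that satisfy $h_2\le2d$ and satisfy (4) and (5) with $D=3$. By Lemmas 4 and 5, $\mathbb P(\mathcal T_0^c)=O(N^{-3})$.

**Removing an edge.** Let $\tau=21d+1$. Let $\mathcal Z(\mathsf G)$ be the set of vertices that, together with all their neighbours, have degree at most $\tau$.

Suppose $\mathsf G\in\mathcal T_0$ and $\mu(\mathsf G)\ge(1-\varepsilon)\Lambda$. We have $(\mu-d+\iota p)\langle\mathbf e,v\rangle=\langle H\mathbf e,v\rangle\le\sqrt{2d}$, and therefore
$$\|(\mathbb EA)v\|\le C\sqrt d. \tag{19}$$
For $j\in\mathcal Z$ we have $\mu v_j=(A^{\le\tau}v)_j$. So (4) and (19) give $\mu\|v_{\mathcal Z}\|\le C\sqrt d$.

Removing a non-loop edge $\{i,j\}$ lowers $\mu$ by at most $2v_iv_j$. Summing over the non-loop edges $f$ of $\mathsf G$ that meet $\mathcal Z(\mathsf G)$, we get
$$\sum_f\big(\mu(\mathsf G)-\mu(\mathsf G-f)\big)\le2\mu\|v_{\mathcal Z}\|^2\le Cd/\Lambda. \tag{20}$$
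For an arbitrary graph, this sum is at most $N^2$.

**Typical graphs.** Call a vertex *light* if its degree is at most $21d$, and *big* if its degree exceeds $(1-\varepsilon)\Lambda^2$. Let $\mathcal T$ be the set of graphs in $\mathcal T_0$ with the following properties.

1. $\Delta=(1+o(1))\Lambda^2$, for a suitable deterministic error bound, and at most $N^{2\varepsilon}$ vertices are big.
2. At least $N/2$ vertices are light and have only light neighbours.
3. Every vertex has fewer than $n=\lceil\Lambda^2/2\rceil$ non-light neighbours other than itself.

We claim that $\mathbb P(\mathcal T)\to1$. Property 1 follows from (18), the degree tail bound and Markov's inequality. A given vertex fails the condition in property 2 with probability at most $(1+d)e^{-20d}\to0$, so Markov's inequality gives property 2.

If property 3 fails at a vertex, then some $n$ of its neighbours meet at least $10nd$ edges that avoid it. The probability that this happens at some vertex is at most $Nd^ne^{-10nd}\le Ne^{-9nd}$. This tends to $0$, because $d\ge\log\ell$ implies $nd\ge\ell/2$.

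**Adding an edge.** Let $\mathsf G\in\mathcal T$. Let $M$ be the set of light neighbours of big vertices, and let $S$ be its complement. Then $|M|\le2\Lambda^2N^{2\varepsilon}$, and property 3 gives $\Delta(S)\le(1-\varepsilon)\Lambda^2$.

By (5), $\|H\|\le(1+o(1))\Lambda$. By (19) and $\mu\ge\sqrt\Delta$, it follows that $\mu=(1+o(1))\Lambda$. Using (5) for $S$ as well,
$$(1-o(1))\Lambda\le\langle v,Hv\rangle\le\|H_S\|+3\|H\|\,\|v_M\|\le\big(\sqrt{1-\varepsilon}+3\|v_M\|+o(1)\big)\Lambda.$$
So $\|v_M\|$ is bounded away from zero. Since $|M|N^{-3\varepsilon}\to0$, so is $\|v_{M'}\|$, where $M'=\{i\in M:v_i^2\ge N^{-3\varepsilon}\}$.

Call a non-edge $f=\{i,j\}$ *admissible* if $i\in M'$, and $j\ne i$ is light with only light neighbours. Each $i\in M'$ has at least $N/3$ such partners $j$. Each partner lies in $\mathcal Z(\mathsf G+f)$.

Let $w$ be $v$ with its $j$th coordinate increased by $v_i/\mu$. Then $\|w\|\le2$, and the adjacency matrix $A^+$ of $\mathsf G+f$ satisfies
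$$w^T(A^+-\mu)w\ge-v_i^2/\mu+2v_i(v_j+v_i/\mu)\ge v_i^2/\mu.$$
Therefore, for some constant $c>0$,
$$\mu(\mathsf G+f)-\mu(\mathsf G)\ge\frac{v_i^2}{4\mu}>2N^{-\delta},\qquad \sum_{f\text{ admissible}}\big(\mu(\mathsf G+f)-\mu(\mathsf G)\big)\ge\frac{cN}\Lambda. \tag{21}$$

**Double counting.** Fix $m$ and let $\mathcal A=\mathcal T\cap\{|\mu-m|\le N^{-\delta}\}$. Let $\mathsf G\in\mathcal A$ and let $f$ be admissible. Then $\mu(\mathsf G+f)$ exceeds both $m+N^{-\delta}$ and $(1-\varepsilon)\Lambda$. Also $p\,\mathbb P(\mathsf G)\le\mathbb P(\mathsf G+f)$.

We bound the following sum from below by (21). We bound it from above by grouping terms according to $\mathsf G+f$ and using (20). This gives
$$\frac{cd}\Lambda\,\mathbb P(\mathcal A)\le\sum_{\mathsf G\in\mathcal A}\ \sum_{f\text{ admissible}}p\,\mathbb P(\mathsf G)\big(\mu(\mathsf G+f)-\mu(\mathsf G)\big)\le\frac{Cd}\Lambda\,\mathbb P(\mu>m+N^{-\delta})+O(N^{-1}).$$
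Hence $P_m=\mathbb P(|\mu-m|\le N^{-\delta})$ satisfies $P_m\le C'(1-P_m)+o(1)$, uniformly in $m$. This proves (a). ∎
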